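\documentclass[letterpaper,conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Hist}{\mathrm{Hist}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{A Short Proof that Dynamic Controllability of Conditional
Simple Temporal Networks is PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cairo and Rizzi showed that checking the dynamic controllability of a
Conditional Simple Temporal Network is PSPACE-complete. We give a short,
self-contained proof of their theorem. (1) Hardness follows from a
reduction with three constraints per pair of quantifiers and no auxiliary
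propositional variables. (2) Membership follows from a game of polynomial
length, which one shortest-path argument makes finite.
\end{abstract}

\section{Introduction}

A \emph{Simple Temporal Network} (STN) \cite{DMP} asks for execution times
of some tasks, subject to upper bounds on their differences. In a
\emph{Conditional Simple Temporal Network} (CSTN) \cite{TVP,HPC12}, which
tasks and bounds are in force depends on propositional variables set by
nature. The planner learns the value of a variable by executing a
designated task. The network is \emph{dynamically controllable} if he can
always meet the bounds in force while basing each decision on earlier
observations only. We call the problem of deciding this CSTN-DC.

Comin and Rizzi \cite{CR15} proved CSTN-DC to be coNP-hard and gave a
singly-exponential algorithm. Hunsberger, Posenato and Combi \cite{HPC15}
solved it by constraint propagation. Cairo and Rizzi \cite{CR16} then
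established that it is PSPACE-complete. Their result has since been
extended to networks with decisions \cite{CSTND}, and to networks with
disjunctions and uncertain durations \cite{BW}; the latter paper takes the
hardness of CSTN-DC from \cite{CR16}. We know of no reduction for CSTNs
simpler than the original one.

In this work we simplify both halves of the proof. The lower bound keeps
three ideas from \cite{CR16}: the planner requests a truth value by choosing
what to observe, he gains time if nature refuses the request, and a
falsified clause demands that extra time. What is new is the gadget. The
existential choice of $x_i$ is encoded by the order in which $x_i$ and the
universal variable $y_i$ are themselves observed, and no constraint is
needed to keep the quantifiers in sequence. For $n$ pairs of quantifiers and
$m$ clauses, the two reductions compare as follows.
\begin{center}
\begin{tabular}{l|ccc}
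 & tasks & variables & constraints\\ \hline
\cite{CR16} & $7n+2$ & $4n$ & $7n+m+1$\\
this paper & $3n+1$ & $2n$ & $3n+m$
\end{tabular}
\end{center}
One direction of correctness becomes a table with four rows, and the other a
single induction with no lemmas about the gadget.

The upper bound follows the plan of \cite{CR16}, which is to discretize time
and search recursively. Two short lemmas replace the theory of relative
strategies and the digit-by-digit rounding used there.

Section~\ref{sec:bg} gives the definitions and one basic lemma.
Section~\ref{sec:hard} proves hardness and Section~\ref{sec:alg} proves
membership. The only outside result we use is the PSPACE-completeness of
Quantified 3-SAT.

\section{Background}\label{sec:bg}

The model is that of \cite{HPC15,CR16}, in lighter notation.

\subsection{Simple Temporal Networks (STNs)}

\begin{defn}[STN, feasible schedule]
An \emph{STN} is a finite set of \emph{tasks} with a finite set of
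\emph{constraints} $Y\le X+\delta$, where $X,Y$ are tasks and the
\emph{bound} $\delta$ is a number. A \emph{schedule} assigns a real time to
each task. It is \emph{feasible} if it satisfies every constraint.
\end{defn}

Bounds are integers written in binary, except in Section~\ref{sec:real}.
After a change of time unit, this covers rational bounds and the
\emph{discrete} networks of \cite{CR16}, whose bounds are integer multiples
of a common real number.

\subsection{Conditional Simple Temporal Networks (CSTNs)}

\begin{defn}[CSTN]
A \emph{CSTN} $\Gamma$ is an STN on a nonempty set of tasks $\cT$, together
with a set $\cP$ of propositional variables and an injection
$\cO\colon\cP\to\cT$. The task $\cO(p)$ \emph{observes} $p$. Every task and
every constraint carries a \emph{label}, which is a possibly empty
conjunction of literals on distinct variables of $\cP$. The label of a
constraint must imply the labels of its two tasks.
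\end{defn}

\begin{defn}[Scenario, projection]
A \emph{scenario} is a map $s\colon\cP\to\{0,1\}$. The \emph{projection}
$\Gamma_s$ is the STN formed by the tasks and constraints whose labels are
true under $s$. Its set of tasks is $\cT_s$.
\end{defn}

\begin{rem}
The condition on labels is called WD1 in \cite{HPC12}, where two more
conditions, WD2 and WD3, are imposed. As in \cite{CR16}, both results hold
with or without these. Our reduction leaves all task labels empty, which
makes them vacuous, and our algorithm does not use them.
\end{rem}

\subsection{Dynamic controllability of CSTNs}

\begin{defn}[Strategy, history]
A \emph{strategy} $\sigma$ assigns to each scenario $s$ a schedule
$\sigma(s)$ of $\Gamma_s$. When $\sigma$ is understood, $X(s)$ is the time of
$X\in\cT_s$ in $\sigma(s)$. A variable $p$ is \emph{observed before $t$ in
$s$} if $\sigma(s)$ executes $\cO(p)$ at a time strictly less than $t$. The
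\emph{history} $\Hist(t,s)$ is the restriction of $s$ to these variables.
\end{defn}

\begin{defn}[Dynamic controllability]
A strategy is \emph{viable} if each $\sigma(s)$ is feasible for $\Gamma_s$.
It is \emph{dynamic} if $X(s)=t$ and $\Hist(t,s)=\Hist(t,s')$ together imply
that $X\in\cT_{s'}$ and $X(s')=t$. A CSTN is \emph{dynamically controllable}
if it has a viable dynamic strategy.
\end{defn}

In particular, a strategy is dynamic if, in every scenario, the execution of
each task is determined by the values observed before it. The next lemma is
a converse. Versions of it appear in \cite[Theorem~1]{HPC15} and
\cite[Lemma~1]{CR16}.

\begin{lem}\label{lem:agree}
Let $\sigma$ be dynamic, and let $s'$ agree with $s$ on all variables
observed before $t$ in $s$. Then, at each time $u\le t$, the schedules
$\sigma(s)$ and $\sigma(s')$ execute the same tasks.
\end{lem}
\begin{IEEEproof}
Otherwise, let $u\le t$ be the first time at which they differ. Before $u$
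they observe the same variables, and these have the same values by
hypothesis. So $\Hist(u,s)=\Hist(u,s')$. Since $\sigma$ is dynamic, a task
executed at $u$ in either schedule is executed at $u$ in the other, a
contradiction.
\end{IEEEproof}

\section{PSPACE-hardness}\label{sec:hard}

Quantified 3-SAT asks whether a formula
\[
\Phi=\exists x_1\forall y_1\cdots\exists x_n\forall y_n\;\varphi
\]
is true, where $\varphi$ is a conjunction of $m$ clauses with at most three
literals each. It is PSPACE-complete under logarithmic-space reductions
\cite{SM,Sto}. We may assume that no clause mentions a variable twice. The
negation of the $j$-th clause is then a label, which we call $\ell_j$.

\subsection{The network}

The CSTN $\Gamma_\Phi$ has the variables of $\Phi$ as its propositional
variables. Its tasks are $D_0,\dots,D_n$ and, for $i=1,\dots,n$, the
observation tasks $X_i=\cO(x_i)$ and $Y_i=\cO(y_i)$. All tasks have the empty
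label. For $i=1,\dots,n$ and $j=1,\dots,m$, the constraints are
\begin{align}
Y_i&\le D_{i-1}+1 &&\text{with label }\neg x_i,\label{c1}\\
D_i&\le X_i+n+2 &&\text{with label }\neg x_i,\label{c2}\\
D_i&\le Y_i+n+2 &&\text{with label }x_i,\label{c3}\\
D_n&\ge D_0+n(n+3)+1 &&\text{with label }\ell_j.\label{c4}
\end{align}
Figure~\ref{fig:net} shows the case $n=2$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=latex,x=1.9cm,y=1.3cm,font=\footnotesize,
  task/.style={circle,draw,inner sep=1.5pt}]
\node[task] (D0) at (0,0) {$D_0$};
\node[task] (Y1) at (1,0) {$Y_1$};
\node[task] (D1) at (2,0) {$D_1$};
\node[task] (Y2) at (3,0) {$Y_2$};
\node[task] (D2) at (4,0) {$D_2$};
\node[task] (X1) at (1,1) {$X_1$};
\node[task] (X2) at (3,1) {$X_2$};
\draw[->] (D0) -- node[above] {$1,\neg x_1$} (Y1);
\draw[->] (Y1) -- node[below] {$4,x_1$} (D1);
\draw[->] (X1) -- node[above right] {$4,\neg x_1$} (D1);
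\draw[->] (D1) -- node[above] {$1,\neg x_2$} (Y2);
\draw[->] (Y2) -- node[below] {$4,x_2$} (D2);
\draw[->] (X2) -- node[above right] {$4,\neg x_2$} (D2);
\draw[->] (D2) -- (4,-0.7) --
  node[below] {$-11,\ell_j$ \ (one arc per clause)} (0,-0.7) -- (D0);
\end{tikzpicture}
\caption{The network $\Gamma_\Phi$ for $n=2$. An arc from $U$ to $V$ marked
$\delta,\ell$ stands for the constraint $V\le U+\delta$ with label $\ell$.}
\label{fig:net}
\end{figure}

Informally, the time from $D_{i-1}$ to $D_i$ is the $i$-th \emph{round}. The
planner requests $x_i=0$ by executing $X_i$ first, and $x_i=1$ by executing
$Y_i$ first. Constraint \eqref{c1} makes him do one or the other within one
time unit. If nature grants the request, then $D_i$ is tied to the first of
the two tasks, and the round lasts at most $n+3$. If she refuses, then $D_i$
is tied to the second, which the planner can delay. A single refusal gives
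him enough time to meet \eqref{c4}.

\subsection{Correctness of the reduction}

\begin{lem}\label{lem:true}
If $\Phi$ is true, then $\Gamma_\Phi$ is dynamically controllable.
\end{lem}
\begin{IEEEproof}
There are Boolean functions $f_i$ such that $\varphi$ holds whenever
$x_i=f_i(y_1,\dots,y_{i-1})$ for all $i$. Given a scenario $s$, put
$h_i=f_i(s(y_1),\dots,s(y_{i-1}))$. Execute $D_0$ at time $0$. For
$i=1,\dots,n$, execute the tasks $X_i,Y_i,D_i$ of round $i$ at the following
offsets from $D_{i-1}$.
\[
\begin{array}{cc|ccc}
h_i & s(x_i) & X_i & Y_i & D_i\\ \hline
0 & 0 & 0   & 1   & n+2\\
0 & 1 & 0   & n+1 & 2n+3\\
1 & 0 & n+1 & 0   & 2n+3\\
1 & 1 & n+1 & 0   & n+2
\end{array}
\]

(Viable.) Rows 1 and 3 satisfy \eqref{c1} and \eqref{c2}, and rows 2 and 4
satisfy \eqref{c3}. If $s(x_i)=h_i$ for all $i$, then $\varphi$ holds and no
constraint \eqref{c4} applies. Otherwise some round lasts $2n+3$, so
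\[
D_n(s)-D_0(s)\ge(n-1)(n+2)+2n+3=n(n+3)+1.
\]

(Dynamic.) In every row, $X_i$ and $Y_i$ come strictly before $D_i$. Hence
the variables of the earlier rounds, which determine $D_{i-1}(s)$ and $h_i$,
are observed before every task of round $i$. The only offsets that also
depend on $s(x_i)$ are that of $D_i$ and, when $h_i=0$, that of $Y_i$. In
both cases $X_i$ comes strictly earlier.
\end{IEEEproof}

\begin{lem}\label{lem:false}
If $\Phi$ is false, then $\Gamma_\Phi$ is not dynamically controllable.
\end{lem}
\begin{IEEEproof}
There are Boolean functions $g_i$ such that $\varphi$ fails whenever
$y_i=g_i(x_1,\dots,x_i)$ for all $i$. Suppose that $\sigma$ is viable and
dynamic. Start from the all-zero scenario. In step $i=1,\dots,n$ we reset
only $x_i$ and $y_i$, in such a way that the resulting scenario $s$ satisfies
$y_i=g_i(x_1,\dots,x_i)$ and
\begin{equation}\label{inv}
D_i(s)\le D_0(s)+i(n+3).
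\end{equation}
For $i=0$, inequality \eqref{inv} is trivial.

Let $s$ be the scenario before step $i$, and let $t=\min\{X_i(s),Y_i(s)\}$.
Since $s(x_i)$ is still $0$, constraint \eqref{c1} applies. Together with
\eqref{inv} for $i-1$, it gives
\begin{equation}\label{first}
t\le D_0(s)+(i-1)(n+3)+1.
\end{equation}
Obtain $s'$ from $s$ by setting $x_i$ to $0$ if $X_i(s)=t$ and to $1$
otherwise, and then setting $y_i$ to $g_i(x_1,\dots,x_i)$.

Neither variable is observed before $t$ in $s$, so by Lemma~\ref{lem:agree}
the schedules $\sigma(s)$ and $\sigma(s')$ coincide up to and including time
$t$. This has two consequences. First, $X_i(s')=t$ if $s'(x_i)=0$, and
$Y_i(s')=t$ if $s'(x_i)=1$. So \eqref{c2} or \eqref{c3} gives
$D_i(s')\le t+n+2$. Second, $D_0(s')$ either equals $D_0(s)$ or exceeds $t$.
In both cases \eqref{first} holds with $s'$ in place of $s$. These two
inequalities yield \eqref{inv} for $s'$.

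The final scenario satisfies $y_i=g_i(x_1,\dots,x_i)$ for all $i$, so it
falsifies a clause. Thus a constraint \eqref{c4} applies, contradicting
\eqref{inv} for $i=n$.
\end{IEEEproof}

\begin{thm}\label{thm:hard}
CSTN-DC is PSPACE-hard, even if all task labels are empty and all bounds are
integers of polynomial magnitude.
\end{thm}
\begin{IEEEproof}
The constraints \eqref{c1}--\eqref{c4} can be written down from $\Phi$ in
logarithmic space. Apply Lemmas \ref{lem:true} and~\ref{lem:false}.
\end{IEEEproof}

\section{Polynomial-space algorithm}\label{sec:alg}

\subsection{The scheduling game}

\begin{defn}[Game on $G$]
Fix a CSTN $\Gamma$ and a finite set $G\subset\mathbb{R}$. The planner builds
a schedule $\psi$, initially empty. In a \emph{move}, he picks a time $t\in G$
later than all times in $\psi$, and a nonempty set of tasks not yet in
$\psi$. These tasks are added to $\psi$ at time $t$, and nature announces the
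values of the variables they observe. Instead of moving he may \emph{stop},
and he must stop if no move exists. Nature then extends her announcements to
a scenario $s$. The planner wins if $\psi$ has domain $\cT_s$ and is feasible
for $\Gamma_s$.
\end{defn}

\begin{lem}\label{lem:game}
The planner can force a win in the game on $G$ iff $\Gamma$ has a viable
dynamic strategy with all times in $G$.
\end{lem}
\begin{IEEEproof}
($\Rightarrow$) Fix a winning way to play, and let $\sigma(s)$ be the
schedule it produces when nature answers according to $s$. This is a viable
strategy. Suppose that $X(s)=t$ and $\Hist(t,s)=\Hist(t,s')$. All
announcements preceding the move that executes $X$ belong to $\Hist(t,s)$.
So the plays for $s$ and $s'$ are the same up to and including the planner's
choice of that move, and $X(s')=t$.

($\Leftarrow$) Let $\sigma$ be such a strategy. Call a scenario
\emph{possible} if it agrees with the announcements so far. The planner
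maintains that, for every possible $s'$, the schedule $\psi$ is the part of
$\sigma(s')$ up to and including the time of his last move. At the start this
is vacuous. At each turn he picks a possible $s$.

If $\sigma(s)\ne\psi$, let $t$ be the first time in $\sigma(s)$ after those
in $\psi$. He plays the tasks that $\sigma(s)$ executes at $t$. The variables
observed before $t$ in $s$ are those already announced, so
Lemma~\ref{lem:agree} applies to every possible $s'$ and preserves the
invariant.

If $\sigma(s)=\psi$, he stops. Lemma~\ref{lem:agree}, with $t>\max G$, gives
$\sigma(s')=\psi$ for every possible $s'$. He wins because $\sigma$ is viable.
\end{IEEEproof}

\subsection{Discrete strategies}

Let $N=2^{|\cP|}|\cT|$, and let $W\ge1$ be an integer such that every bound
lies in $[-W,W]$. The time step $1/N$ goes back to \cite{CR15,CR16}. We
obtain the step and the horizon together, by treating the times used by a
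strategy as the tasks of one large STN and solving it by shortest paths, as
in \cite{DMP}. This STN serves only in the proof.

\begin{lem}\label{lem:grid}
If $\Gamma$ is dynamically controllable, then it has a viable dynamic
strategy with all times in
\[
G=\{-k/N \mid k=0,1,\dots,N^2W\}.
\]
\end{lem}
\begin{IEEEproof}
Let $\sigma$ be viable and dynamic, and let $V$ be the set of times it uses
over all scenarios. Then $|V|\le N$. Form a directed graph on $V$ with
\begin{itemize}
\item a \emph{constraint arc} of weight $\delta$ from $X(s)$ to $Y(s)$, for
each scenario $s$ and constraint $Y\le X+\delta$ of $\Gamma_s$;
\item an \emph{order arc} of weight $-1/N$ from $u$ to $v$ whenever $v<u$.
\end{itemize}

We claim that no simple cycle has negative weight. Along a constraint arc,
time increases by at most the weight of the arc. Along an order arc it
strictly decreases. So the total weight $\Delta$ of the constraint arcs on
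the cycle is nonnegative, and it is positive if the cycle has an order arc.
In that case $\Delta\ge1$, since $\Delta$ is an integer. This compensates for
the order arcs, of which there are at most $N$.

We may therefore define $f(v)$ as the least weight of a walk ending at $v$,
the empty walk included. It is attained by a path with fewer than $N$ arcs,
so $f(v)\in G$. Moreover, $f(v)\le f(u)+w$ for every arc of weight $w$ from
$u$ to $v$.

Replace each time $t$ in $\sigma$ by $f(t)$. The constraint arcs show that
the new strategy is viable. The order arcs show that $f$ is strictly
increasing. Hence, in every scenario and for every $t\in V$, the new history
at $f(t)$ is the old history at $t$. So the new strategy is dynamic.
\end{IEEEproof}

\subsection{The algorithm}

\begin{thm}\label{thm:in}
CSTN-DC is in PSPACE.
\end{thm}
\begin{IEEEproof}
By Lemmas \ref{lem:game} and~\ref{lem:grid}, it suffices to decide the game
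on the set $G$ of Lemma~\ref{lem:grid}. We do so by depth-first search. A
position is winning iff stopping wins against every extension of the
announcements, or some move leads to a winning position after every
announcement.

Each move executes a new task, so a play has at most $|\cT|$ moves. Each
level of the recursion stores a set of tasks, a partial scenario, and an
element of $G$, which takes $O(|\cP|+\log|\cT|+\log W)$ bits. The winner of a
finished play can be found in polynomial time. Hence the search uses
polynomial space.
\end{IEEEproof}

\subsection{Real-valued bounds}\label{sec:real}

An extension to arbitrary real bounds is announced without proof in
\cite{CR16}. It is not needed for Theorem~\ref{thm:in}, but the same argument
gives it. Assume that we can test the sign of integer linear combinations of
$1$ and the bounds, with coefficients of polynomially many bits.

Let $\Lambda$ be the set of sums of at most $N$ bounds, with repetitions and
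the empty sum allowed. Let $\gamma$ be its least positive element, or $1$ if
there is none. In the proof of Lemma~\ref{lem:grid}, give the order arcs
weight $-\gamma/N$. A positive $\Delta$ lies in $\Lambda$, so it is at least
$\gamma$. The proof thus goes through with
\[
G=\{\lambda-k\gamma/N\mid\lambda\in\Lambda,\ k=0,\dots,N\}.
\]
An element of $\Lambda$ is named by the multiplicity of each bound, which
takes polynomially many bits. So $\gamma$ can be found, and $G$ enumerated,
in polynomial space. After multiplication by $N$, every comparison in the
search is a sign test of the assumed kind.

\section{Conclusion}

Theorems \ref{thm:hard} and~\ref{thm:in} together show that CSTN-DC is
PSPACE-complete.

Cairo and Rizzi remarked that their hard instances have a very plain
topology, and the same is true here. Up to parallel arcs, $\Gamma_\Phi$ is
one directed cycle with $n$ pendant tasks. The cycle has weight $-1$ and
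contradictory labels, so it is a \emph{negative q-loop} in the terminology of
\cite{HP20}. It survives in no projection, because the arc entering $Y_1$
has label $\neg x_1$ and the arc leaving it has label $x_1$. The problem is
therefore PSPACE-hard even when every projection is acyclic.

\end{document}
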